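\documentclass[runningheads]{llncs}

\usepackage[comma,authoryear,round,sectionbib]{natbib}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newcommand{\agentSet}{\mathcal{N}}
\newcommand{\objSet}{\mathcal{O}}
\newcommand{\SI}{\mathrm{SI}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Almost Envy-free Allocation of Indivisible Goods\\ at a Linear Price in Social Impact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Almost Envy-free Allocation at a Linear Price in Social Impact}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods when giving a good to an agent has a social impact that may be unrelated to her utility. For $n$ agents with additive utilities, the price of envy-freeness up to one good (EF1) is known to lie between $n$ and $O(n^2)$. We determine it up to a constant factor for binary and, more generally, two-valued utilities: a polynomial-time algorithm returns an EF1 allocation with at least a $1/(43n)$ fraction of the maximum impact. For arbitrary additive utilities, we show that the price of $(1-\varepsilon)$-EF1 is linear for every fixed $\varepsilon\in(0,1)$. We also bound the price of exact EF1 by $(t+1)n$ when the agents have $t$ different rankings. Whether exact EF1 has a linear price for all additive utilities remains open.
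\end{abstract}

\section{Introduction}

An authority that divides resources usually has goals of its own. It should treat the recipients fairly, but it also cares about what each of them will do with the resources. For indivisible goods, the standard fairness requirement is \emph{envy-freeness up to one good (EF1)}: any envy disappears once a single good is removed from the envied bundle \citep{LMMS04,Budi11}. It is then natural to ask how much of its own objective the authority must give up in order to meet this requirement.

\citet{BLLST23} modelled the authority by a second additive function for each agent. They showed that some EF1 allocation achieves a $1/m$ fraction of the authority's optimum, where $m$ is the number of goods.

\citet{FGV25} called this objective the \emph{social impact} and obtained bounds that depend only on the number $n$ of agents. They proved that the \emph{price of EF1}, the worst-case ratio between the maximum impact and the best impact of an EF1 allocation, is at least $n$ and at most $O(n^2)$. The price is $n$ if all agents rank the goods in the same way, and the upper bound $n$ also holds if two goods may be removed instead of one. For EF1 and different rankings, they left a gap of order $n$. To our knowledge, this gap has remained even for binary utilities.

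The difficulty is that an agent may have a high impact on goods that she does not want. A single agent can be given such a good, provided she picks last afterwards. Two agents cannot both pick last, and each of them may value the good that was imposed on the other. A linear price can require imposing goods on a constant fraction of all agents at once.

\paragraph{Contributions}
Our main result closes the gap for \emph{two-valued} utilities, where each agent assigns one of two personal values to every good. This class contains the binary utilities. We design a polynomial-time algorithm that returns an EF1 allocation with at least a $1/(43n)$ fraction of the maximum impact. The algorithm breaks ties in a picking sequence so that the agents who receive an imposed good hold goods that the other such agents do not want. Where this is impossible, we show that their preferences are nested. This yields a picking order that suits all of them.

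We then turn to arbitrary additive utilities. Here we do not settle the question for exact EF1. We show that a linear price suffices for every fixed multiplicative relaxation of EF1, and that the price of exact EF1 grows at most linearly with the number of different rankings. Table~\ref{tab:results} summarizes the bounds.

The longer proofs are outlined in the main text and written out in full in the appendix.

\begin{table}[t]
\centering
\setlength{\tabcolsep}{5pt}
\begin{tabular}{llccl}
\toprule
Utilities & Fairness & Lower & Previous upper & This paper\\
\midrule
Two-valued & EF1 & $n$ & $O(n^2)$ & $43n$ (Thm.~\ref{thm:two})\\
Additive & $(1-\varepsilon)$-EF1 & $n$ & $O(n^2)$ & $(\lceil 1/\varepsilon\rceil+1)n$ (Thm.~\ref{thm:approx})\\
$t\ge 2$ rankings & EF1 & $n$ & $O(n^2)$ & $(t+1)n$ (Thm.~\ref{thm:rank})\\
\bottomrule
\end{tabular}
\medskip
\caption{Bounds on the price of fairness in social impact. The previous upper bounds and the lower bound for EF1 are due to \citet{FGV25}.}
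\label{tab:results}
\end{table}

\section{Related Work}

The price of fairness was introduced by \citet{BFT11} and \citet{CKKK12}. \citet{BLMS21} studied it for EF1 when the objective is the sum of the agents' own utilities. \citet{BBS20} proved that this price is $\Theta(\sqrt n)$ for normalized utilities. In that setting a good has a high impact only if its recipient values it, so the difficulty described above does not arise.

Several papers attach two valuations to each bundle. \citet{BLLST23} sought allocations that are fair both for the agents and for the allocator. \citet{BELS25} considered the case in which the second valuation is a common market value. \citet{FGV25} maximized the second valuation, and their paper is the closest to ours. We use their division of the goods into the $n$ most important ones for each agent and the rest. They already obtained a linear bound for the rest, and our work concerns the first part.

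Our algorithms are picking sequences. Round robin satisfies EF1 \citep{CKM+19}, and this remains true if the order changes between rounds \citep{AHMS19}. \citet{BiBa18} chose the order of each round as a topological order of the envy graph, and removed cycles by exchanging bundles. We also pick in a topological order. However, exchanging bundles would take the imposed goods away from their intended owners, so we have to prevent cycles from forming. Two-valued utilities are a standard domain in fair division, see for instance \citet{ABF+21}.

\section{Preliminaries}

Let $\agentSet$ be a set of $n\ge 2$ agents and $\objSet$ a set of $m\ge 1$ goods. Each agent $i$ has a utility function $u_i$ and an impact function $s_i$ over sets of goods. Both are additive and nonnegative. An \emph{allocation} $\pi=(\pi_i)_{i\in\agentSet}$ is a partition of all the goods into possibly empty bundles. Its \emph{social impact} is $\SI(\pi)=\sum_{i}s_i(\pi_i)$, and $\OPT$ is the maximum social impact of an allocation.

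\begin{definition}[$\alpha$-EF1]
Let $0<\alpha\le 1$. Agent $i$ is $\alpha$-EF1 towards agent $j$ if $\pi_j=\emptyset$ or there is a good $o\in\pi_j$ such that $u_i(\pi_i)\ge\alpha\, u_i(\pi_j\setminus\{o\})$. An allocation is $\alpha$-EF1 if this holds for all $i$ and $j$. For $\alpha=1$ we write EF1.
\end{definition}

The \emph{price} of a fairness concept on a class of instances is the infimum of all $\rho$ such that every instance of the class has a fair allocation $\pi$ with $\rho\cdot\SI(\pi)\ge\OPT$.

Utilities are \emph{two-valued} if, for each agent $i$, there are numbers $0\le a_i<b_i$ such that $u_i(o)\in\{a_i,b_i\}$ for every good $o$. We write $H_i$ for the set of goods of utility $b_i$ and call them \emph{high} for $i$. Thus
\begin{equation}\label{eq:twovalued}
u_i(X)=a_i|X|+(b_i-a_i)\,|X\cap H_i| \qquad\text{for all } X\subseteq\objSet .
\end{equation}
The impact functions are never restricted.

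\medskip

For each good $o$, fix an agent who maximizes $s_i(o)$ and call her the \emph{target} of $o$. The maximum is the \emph{weight} $w(o)$ of the good. Writing $w(X)=\sum_{o\in X}w(o)$, we have $\OPT=w(\objSet)$. Let $O_i$ be the set of goods with target $i$, sorted by nonincreasing weight. The first $n$ goods of $O_i$, or all of them if there are fewer, are called \emph{leading}. We denote by $L$ the set of all leading goods and by $w_1\ge w_2\ge\cdots$ their weights, with $w_r=0$ for $r>|L|$.

The following instance, essentially that of \citet{FGV25}, gives all the lower bounds in Table~\ref{tab:results}.

\begin{example}\label{ex:lower}
There are $n$ goods, each of utility $1$ for every agent. Each good has impact $1$ when given to agent $1$ and impact $0$ otherwise, so $\OPT=n$. If some agent holds two goods, then another holds none, and the allocation is not $\alpha$-EF1 for any $\alpha>0$. Hence every $\alpha$-EF1 allocation has impact $1$.
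\end{example}

\section{Picking processes with bonus goods}

In this section, we describe the kind of procedure that all our algorithms follow, and we reduce the problem to the leading goods.

\begin{definition}[Picking process]
A picking process runs in rounds $1,2,\ldots$ until no good remains. In each round the agents are ordered, and each in turn picks a remaining good of maximum utility for her, or passes if none is left. Between two rounds, or before the first, an agent may be handed one remaining good as a \emph{bonus}. This happens at most once per agent, and she is called \emph{served} from then on. The process is \emph{orderly} if, in every round, the unserved agents precede the served ones.
\end{definition}

We denote by $P_i$ the set of goods that agent $i$ picks. It does not include her bonus. Part (a) below is the usual analysis of round robin. Part (b) shows that only pairs of served agents need attention.

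\begin{lemma}\label{lem:picks}
Consider a picking process with additive utilities and two distinct agents $i$ and $j$.
\begin{enumerate}
\item[(a)] If $o$ is the first pick of $j$, then $u_i(P_i)\ge u_i(P_j\setminus\{o\})$. If $i$ precedes $j$ in every round, then $u_i(P_i)\ge u_i(P_j)$.
\item[(b)] If the process is orderly and at most one of $i$ and $j$ is ever served, then $i$ is EF1 towards $j$ in the final allocation.
\end{enumerate}
\end{lemma}

\begin{proof}
The good that $j$ picks in round $k+1$ was available at the turn of $i$ in round $k$. If $i$ precedes $j$ in round $k$, then so was the good that $j$ picks in round $k$. Summing over the rounds proves (a), and also (b) when $j$ is never served.

Suppose now that $j$ is served after $r\ge0$ rounds and that $i$ is never served. List the goods of $j$ as $o_1,o_2,\ldots$ in the order in which she receives them, and let $k\ge1$. The good $o_{k+1}$ is her pick in round $k+1$ if $k<r$, her bonus if $k=r$, and her pick in round $k$ if $k>r$. In the last case $i$ precedes $j$ in round $k$. In all cases, $o_{k+1}$ was available at the turn of $i$ in round $k$. Hence $u_i(\pi_i)\ge u_i(\pi_j\setminus\{o_1\})$. \qed
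\end{proof}

The next lemma collects two known allocations. The first is due to \citet{FGV25} and the second to \citet{BLLST23}. A proof is included in the appendix.

\begin{lemma}\label{lem:known}
For additive utilities, one can compute in polynomial time EF1 allocations $\pi^{\mathrm{rest}}$ and $\pi^{\mathrm{top}}$ such that
\[
\OPT\le w(L)+n\cdot\SI(\pi^{\mathrm{rest}})\qquad\text{and}\qquad w_1\le\SI(\pi^{\mathrm{top}}).
\]
\end{lemma}

Since $|L|\le n^2$, this gives the known quadratic bound. To do better we must serve many agents, and the following example shows that bonuses cannot be handed out freely.

\begin{example}\label{ex:clash}
Consider two agents and three goods with the following utilities.
\begin{center}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{c|ccc}
 & $o_1$ & $o_2$ & $o_3$\\
\hline
agent $1$ & \fbox{$0$} & $1$ & $1$\\
agent $2$ & $1$ & \fbox{$0$} & $1$
\end{tabular}
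\end{center}
Suppose that each agent receives her boxed good as a bonus. The agent who does not get $o_3$ has utility $0$ and values the other bundle at $2$, so EF1 fails.

Now add a copy of $o_1$ and a copy of $o_2$. Let agent $1$ pick the copy of $o_2$ and agent $2$ the copy of $o_1$. Each agent has picked a good that she likes and the other does not, and $o_3$ can go to either of them without violating EF1.
\end{example}

\section{The Separate-and-Serve Algorithm for Two-valued Utilities}

In this section, utilities are two-valued. We proceed in two steps. We first give a condition on the picking orders that guarantees EF1. We then present an algorithm that meets this condition while serving many agents with heavy goods. During a process, $\pi_j$ denotes the current bundle of agent $j$, including her bonus.

\begin{definition}[Precedence graph]
The vertices of the precedence graph are the served agents. For distinct served agents $i$ and $j$, there is an arc $i\to j$ if the bonus of $i$ is not in $H_i$ and $\pi_j\subseteq H_i$. A picking process is \emph{safe} if it is orderly and, in every round, $i$ precedes $j$ whenever the arc $i\to j$ is present at the start of that round.
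\end{definition}

Bundles only grow, so an arc between two agents who are already served can disappear but cannot appear.

\begin{lemma}\label{lem:safe}
For two-valued utilities, every safe picking process ends with an EF1 allocation.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:picks}(b), it suffices to consider distinct agents $i$ and $j$ who are both served at the end. They have one bonus each and $|P_j|\le|P_i|+1$, so $|\pi_j|\le|\pi_i|+1$. We claim that also
\begin{equation}\label{eq:highcount}
|\pi_j\cap H_i|\le|\pi_i\cap H_i|+1 .
\end{equation}

Let $r\ge0$ be the number of high goods that $i$ picks. She picks them in rounds $1,\ldots,r$, and no good of $H_i$ remains at her turn in round $r+1$. Therefore $\pi_j\cap H_i$ can contain only
\begin{itemize}
\item the picks of $j$ in rounds $1,\ldots,r$,
\item her pick in round $r+1$, if she precedes $i$ in that round, and
\item her bonus, if she receives it before round $r+1$.
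\end{itemize}
If \eqref{eq:highcount} fails, then all of these $r+2$ goods exist and lie in $H_i$, and the bonus of $i$ does not lie in $H_i$. In particular, $j$ is served before round $r+1$ and precedes $i$ in it. Since the process is orderly, $i$ is also served before that round. At its start, $j$ holds only goods of $H_i$, so the arc $i\to j$ is present. This contradicts safety and proves the claim.

Remove from $\pi_j$ a good of $H_i$ if it has one, and any good otherwise. The remaining set has no more goods than $\pi_i$, and no more goods of $H_i$. By \eqref{eq:twovalued}, agent $i$ does not envy it. \qed
\end{proof}

A safe process can continue as long as its precedence graph is acyclic. Algorithm~\ref{algo:sas} maintains this property. We call an order of the agents \emph{admissible} if it lists the unserved agents first, followed by the served agents in a topological order of the precedence graph.

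The algorithm works in phases $q=2,4,8,\ldots$, and phase $q$ lasts $q$ rounds. It first simulates these rounds to find goods that are good enough for every turn. All other remaining goods form a \emph{reserve}. It then selects \emph{candidates} who are the targets of many heavy goods in the reserve. During the rounds, the candidates and the served agents use the reserve to make picks like those of Example~\ref{ex:clash}. We call these picks, made on line~\ref{line:separate}, \emph{separating}. The bonuses are handed out at the end of the phase.

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{An instance with two-valued utilities}
\KwOut{An EF1 allocation $\pi$}
Start with empty bundles and set $q\gets2$\;
\While{$7nq\le|L|$}{
  Fix an admissible order for the next $q$ rounds\;
  Simulate these rounds, and let $e_1,\ldots,e_{qn}$ be the goods picked in the simulation\;
  Let $R$ be the set of remaining goods other than $e_1,\ldots,e_{qn}$\;
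  Let $K$ be a set of $7nq$ leading goods of largest weight\;
  Choose a set $C$ of $q/2$ unserved agents $i$ with $|O_i\cap K\cap R|\ge4q$ \label{line:candidates}\;
  Let $V$ consist of $C$ and the served agents\;
  \For{$k=1$ \KwTo $qn$}{
    Let $j$ be the agent who has the $k$-th turn of the phase\;
    \eIf{$j\in V$ and there are $i\in V\setminus\{j\}$ and $o\in(R\cap H_j)\setminus H_i$ with $\pi_j\subseteq H_i$}{
      Agent $j$ picks $o$, and $o$ is removed from $R$ \label{line:separate}\;
    }{
      Agent $j$ picks her favourite remaining good in $\{e_1,\ldots,e_k\}$ \label{line:planned}\;
    }
  }
  Give each $i\in C$ with $O_i\cap K\cap R\neq\emptyset$ one good of this set as a bonus \label{line:serve}\;
  $q\gets2q$\;
}
Run rounds in an admissible order until no good remains\;
\Return $\pi$\;
\caption{The Separate-and-Serve Algorithm}
\label{algo:sas}
\end{algorithm}

\begin{lemma}\label{lem:correct}
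The Separate-and-Serve Algorithm is well defined, runs in polynomial time, and carries out a safe picking process. In phase $q$, it serves at least $q/4$ agents, each with a good whose target she is and whose weight is at least $w_{7nq}$.
\end{lemma}

\begin{proof}[Outline]
Fewer than $2nq$ goods have been picked or simulated by phase $q$, and fewer than $q/2$ agents are served. A counting argument then provides the candidates. The simulation ensures that every pick has maximum utility among the remaining goods.

Each separating pick of $j$ destroys an inclusion $\pi_j\subseteq H_i$, and $j$ has more turns than there are such inclusions. So just before the bonuses are handed out, all distinct $i,j\in V$ satisfy
\[
\pi_j\subseteq H_i\quad\Longrightarrow\quad R\cap H_j\subseteq R\cap H_i .
\]
The agents on a cycle of the new precedence graph would therefore have the same high goods in $R$. But such a cycle contains a newly served agent. Her bonus comes from $R$, and it is high for her predecessor and not for her. Hence there is no cycle.

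Finally, there are fewer than $q^2$ separating picks, so fewer than $q/4$ candidates lose all of their goods in $K\cap R$. \qed
\end{proof}

Combining these lemmas gives our main result.

\begin{theorem}\label{thm:two}
For two-valued utilities and arbitrary additive impacts, an EF1 allocation $\pi$ with $\SI(\pi)\ge\OPT/(43n)$ can be computed in polynomial time. The price of EF1 is thus $\Theta(n)$, both for binary and for two-valued utilities.
\end{theorem}

\begin{proof}
Let $\pi^{\mathrm{sep}}$ be the output of Algorithm~\ref{algo:sas}. It is EF1 by Lemmas~\ref{lem:safe} and~\ref{lem:correct}. In the sums below, $q$ ranges over $2,4,8,\ldots$. Phase $q$ is skipped only if $7nq>|L|$, in which case $w_{7nq}=0$. Lemma~\ref{lem:correct} therefore gives
\[
\SI(\pi^{\mathrm{sep}})\ge\sum_q\frac q4\,w_{7nq}.
\]
The indices larger than $14n$ are covered by the intervals $(7nq,14nq]$. Hence
\[
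w(L)\le14n\,w_1+\sum_q7nq\,w_{7nq}\le14n\cdot\SI(\pi^{\mathrm{top}})+28n\cdot\SI(\pi^{\mathrm{sep}}).
\]
With Lemma~\ref{lem:known}, we obtain
\[
\OPT\le n\cdot\SI(\pi^{\mathrm{rest}})+14n\cdot\SI(\pi^{\mathrm{top}})+28n\cdot\SI(\pi^{\mathrm{sep}}).
\]
We return the best of these three EF1 allocations. The lower bound is Example~\ref{ex:lower}, whose utilities are binary. \qed
\end{proof}

\citet{FGV25} obtained a linear price either by assuming a common ranking or by weakening EF1. Theorem~\ref{thm:two} needs neither. The sets $H_i$ are arbitrary, the two values may differ between agents, and the allocation is complete and exactly EF1.

\section{The Delayed Bonus Algorithm for Additive Utilities}

In this section, utilities are arbitrary additive functions. An agent may then have a unique favourite good at every turn, which leaves no room for separating picks. We instead delay the bonuses until they are small compared with what each agent already holds.

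The \emph{Delayed Bonus Algorithm} has an integer parameter $T\ge1$. It runs $T$ rounds of round robin. It then gives each agent $i$, as a bonus, the heaviest remaining good of $O_i$ if there is one. Finally, it resumes round robin until no good remains.

\begin{lemma}\label{lem:delay}
The Delayed Bonus Algorithm returns a $\frac{T}{T+1}$-EF1 allocation $\pi$ such that $w(L)\le nT\,w_1+n\cdot\SI(\pi)$.
\end{lemma}

\begin{proof}
Fix distinct agents $i$ and $j$. If $j$ has no bonus, then $i$ is EF1 towards $j$ by Lemma~\ref{lem:picks}(a). Otherwise, the bonus $b$ of $j$ was available throughout the first $T$ rounds. Agent $i$ made $T$ picks in these rounds, each worth at least $u_i(b)$ to her, so $u_i(b)\le u_i(\pi_i)/T$. If $o$ is the first pick of $j$, Lemma~\ref{lem:picks}(a) gives
\[
u_i(\pi_j\setminus\{o\})\le u_i(P_i)+u_i(b)\le\Big(1+\frac1T\Big)u_i(\pi_i).
\]

At most $nT$ leading goods are picked in the first $T$ rounds, and each weighs at most $w_1$. Every agent is the target of at most $n$ of the other leading goods, and none of these is heavier than her bonus. Their total weight is thus at most $n\cdot\SI(\pi)$. \qed
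\end{proof}

\begin{theorem}\label{thm:approx}
For additive utilities and every $\varepsilon\in(0,1)$, a $(1-\varepsilon)$-EF1 allocation $\pi$ with
\[
\SI(\pi)\ge\frac{\OPT}{(\lceil1/\varepsilon\rceil+1)\,n}
\]
can be computed in polynomial time. For fixed $\varepsilon$, the price of $(1-\varepsilon)$-EF1 is thus $\Theta(n)$.
\end{theorem}

\begin{proof}
Take $T=\lceil1/\varepsilon\rceil-1$. Then $T\ge1$ and $T/(T+1)\ge1-\varepsilon$. Let $\pi^{\mathrm{del}}$ be the output of the Delayed Bonus Algorithm, which stops after at most $m$ picks. By Lemmas~\ref{lem:known} and~\ref{lem:delay},
\[
\OPT\le n\cdot\SI(\pi^{\mathrm{rest}})+nT\cdot\SI(\pi^{\mathrm{top}})+n\cdot\SI(\pi^{\mathrm{del}}).
\]
The best of the three allocations has impact at least $\OPT/((T+2)n)$. The lower bound is again Example~\ref{ex:lower}. \qed
\end{proof}

The EF2 algorithm of \citet{FGV25} also gives every agent one extra good. It takes these goods out at the start, so an agent's extra good can be worth more to another agent than that agent's entire bundle. The delay is what provides the multiplicative guarantee.

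\section{Exact EF1 with few rankings}

We finally return to exact EF1. We say that an instance has \emph{$t$ rankings} if the agents are partitioned into $t$ classes, and each class has a linear order of the goods along which the utility of each member is nonincreasing.

\begin{theorem}\label{thm:rank}
Given an additive instance with $t$ rankings, together with its classes and their orders, an EF1 allocation $\pi$ with $\SI(\pi)\ge\OPT/((t+1)n)$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
For each class $W$, we run a picking process. Before the first round, every $i\in W$ with $O_i\neq\emptyset$ receives the heaviest good of $O_i$ as a bonus. All rounds use the same order. The unserved agents come first. The served agents follow, starting with the one whose bonus is ranked lowest in the order of $W$ and ending with the one whose bonus is ranked highest. Let $\pi^W$ be the outcome.

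By Lemma~\ref{lem:picks}(b), we only need to check EF1 for served agents $i$ and $j$. If $i$ precedes $j$, then $u_i(P_i)\ge u_i(P_j)$, and we remove the bonus of $j$. We do the same if $P_j=\emptyset$. Otherwise, $i$ values her own bonus at least as much as that of $j$, and by Lemma~\ref{lem:picks}(a) it suffices to remove the first pick of $j$. Hence $\pi^W$ is EF1.

The leading goods of $O_i$ weigh at most $n$ times its heaviest good, so $w(L)\le n\sum_W\SI(\pi^W)$. By Lemma~\ref{lem:known}, the best of $\pi^{\mathrm{rest}}$ and the $t$ allocations $\pi^W$ satisfies the bound. \qed
\end{proof}

The price is therefore linear for any fixed number of rankings. The cases $t=1$ and $t=n$ recover, up to a constant factor, the two upper bounds of \citet{FGV25} for EF1 under ordered and general additive utilities.

\section{Conclusions}

We showed that EF1 costs a factor $\Theta(n)$ in social impact when utilities are two-valued or follow a fixed number of rankings. For all additive utilities, the same holds after an arbitrarily small constant relaxation of EF1. In each case, the allocation can be computed in polynomial time.

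The price of exact EF1 for arbitrary additive utilities is still only known to lie between $n$ and $O(n^2)$. Our proof for two values uses the fact that a separating pick costs its owner nothing, and this can fail as soon as there are three values. Theorem~\ref{thm:approx} restricts what a superlinear lower bound could look like: its instances must admit allocations with impact $\Omega(\OPT/n)$ that are $(1-\varepsilon)$-EF1, for any fixed $\varepsilon$. It would also be interesting to know whether the constant $43$ in Theorem~\ref{thm:two} can be lowered to $1$.

\appendix

\section{Picking processes with bonus goods}

\subsection{Proof of Lemma~\ref{lem:known}}

We use the following case of the theorem of \citet{BiBa18}. If utilities are additive and the goods are partitioned into blocks of size at most $n$, then one can compute in polynomial time an EF1 allocation of all the goods in which no agent receives two goods of the same block.

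Cut each sorted list $O_i$ into consecutive blocks $B_i^1,B_i^2,\ldots$ of size $n$, the last of which may be smaller. Let $\pi^{\mathrm{rest}}$ be the allocation given by the theorem. If $B_i^{h+1}$ is nonempty, then $B_i^h$ has exactly $n$ goods, so agent $i$ receives one of them. This good is at least as heavy as each good of $B_i^{h+1}$, and thus has impact at least $w(B_i^{h+1})/n$. The blocks $B_i^{h+1}$ with $h\ge1$ partition $\objSet\setminus L$. Summing over $i$ and $h$ gives $n\cdot\SI(\pi^{\mathrm{rest}})\ge\OPT-w(L)$.

For $\pi^{\mathrm{top}}$, give a good of weight $w_1$ to its target as a bonus, and run round robin with this agent last. The process is orderly and serves only one agent, so its outcome is EF1 by Lemma~\ref{lem:picks}(b). \qed

\section{The Separate-and-Serve Algorithm for Two-valued Utilities}

\subsection{Proof of Lemma~\ref{lem:correct}}

We argue by induction on the phases. The invariant is that, at the start of phase $q$,
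\begin{itemize}
\item the process so far is safe and has had $q-2$ complete rounds,
\item at most $q/2-1$ agents are served, each with a good whose target she is, and
\item the precedence graph is acyclic.
\end{itemize}
It holds for $q=2$. Assume that it holds for some $q$ with $7nq\le|L|$. An admissible order exists because the graph is acyclic. At most $(q-2)n+q/2-1$ of the $m\ge7nq$ goods have been allocated, so the simulation does produce $qn$ goods.

\paragraph{The candidates exist.}
We count the goods of $K$ that lie in $R$ and have an unserved target. At most $(q-2)n$ goods were picked in earlier phases, and $qn$ goods appear in the simulation. At most $n(q/2-1)$ leading goods have a served target, and every earlier bonus has a served target. The count is therefore at least
\[
7nq-(q-2)n-qn-n(q/2-1)>\tfrac92\,nq .
\]
Each agent is the target of at most $n$ goods of $K$. If fewer than $q/2$ unserved agents were the target of at least $4q$ goods of $K\cap R$, the count would be at most $\frac q2\cdot n+n\cdot4q=\frac92\,nq$. So line~\ref{line:candidates} succeeds. Moreover, $|V|\le q-1$.

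\paragraph{Every pick has maximum utility.}
A separating pick is high for the agent who makes it, so it has maximum utility. Consider a pick made by agent $j$ on line~\ref{line:planned} at turn $k$. The earlier picks of this phase came from the reserve or from $\{e_1,\ldots,e_{k-1}\}$, so $e_k$ still remains. By the definition of the simulation, $j$ values $e_k$ at least as much as every remaining good outside $\{e_1,\ldots,e_{k-1}\}$. Her favourite remaining good in $\{e_1,\ldots,e_k\}$ is thus a favourite among all remaining goods.

No agent is served during the $q$ rounds, and arcs can only disappear. The order fixed at the start of the phase therefore stays admissible, and the process stays safe.

\paragraph{Separation.}
For $j\in V$, let $D_j=\{i\in V\setminus\{j\}:\pi_j\subseteq H_i\}$. This set has at most $q-2$ members at the start of the phase and never gains one. Each separating pick of $j$ removes at least one member. Hence $j$ makes at most $q-2$ separating picks in her $q$ turns.

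At some turn, then, $j$ finds no separating pick. At that moment $R\cap H_j\subseteq H_i$ for every $i\in D_j$. This remains true afterwards, since both $R$ and $D_j$ only shrink. Let $R^*$ and $(\pi_j^*)_{j\in\agentSet}$ be the reserve and the bundles just before line~\ref{line:serve}. We have shown that, for all distinct $i,j\in V$,
\begin{equation}\label{eq:nested}
\pi_j^*\subseteq H_i\quad\Longrightarrow\quad R^*\cap H_j\subseteq R^*\cap H_i .
\end{equation}

\paragraph{The precedence graph stays acyclic.}
Suppose that it has a cycle after line~\ref{line:serve}. Every arc between previously served agents was already present at the start of the phase. The cycle must therefore contain an agent $c$ who has just been served. Her bonus $o$ belongs to $R^*$.

All agents of the cycle lie in $V$. For each of its arcs $i\to j$ we have $\pi_j^*\subseteq\pi_j\subseteq H_i$, so \eqref{eq:nested} gives $R^*\cap H_j\subseteq R^*\cap H_i$. Going around the cycle, we see that the sets $R^*\cap H_i$ are equal for all of its agents.

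Let $i\to c$ be the arc of the cycle that enters $c$. Then $o\in\pi_c\subseteq H_i$, so $o\in R^*\cap H_i=R^*\cap H_c$. But $c$ also has an outgoing arc, which requires $o\notin H_c$. This is a contradiction.

\paragraph{Many candidates are served.}
The sets $O_i\cap K\cap R$ for $i\in C$ are pairwise disjoint, and each initially has at least $4q$ goods. Before line~\ref{line:serve}, goods leave $R$ only through separating picks, of which there are at most $(q-1)(q-2)<q^2$. Fewer than $q/4$ of these sets can therefore become empty. So at least $q/2-q/4=q/4$ candidates receive a bonus. Each bonus goes to its target and belongs to $K$, so it weighs at least $w_{7nq}$.

After the phase, $2q-2$ rounds have been played and at most $q-1$ agents are served. This restores the invariant for $2q$.

\paragraph{The remaining rounds.}
When the loop ends, the precedence graph is acyclic and no further bonus is given. Any admissible order then stays admissible until the end, so the whole process is safe. There are $O(\log n)$ phases because $|L|\le n^2$, and each simulated or actual turn takes polynomial time. \qed

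\end{document}
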